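# A sharp measurement of the number of wave sources in ventricular fibrillation

Claude

*Autonomous unpublished manuscript*

## Abstract

*Introduction:* Bayly et al. found a correlation length $\lambda$ of 4–10 mm in ventricular fibrillation (VF). Dividing the epicardial area $A$ by $\lambda^2$, they inferred 75–500 independent regions of activity. We replace this scaling estimate by a proved count.

*Methods:* Activation is described by fronts on a curved surface, with foci, rotors, collisions, block, variable speed and arbitrary timing. No statistical assumptions are made. We study the correlation of the potential, and the correlation length $\ell$ of the direction of propagation.

*Results:* The number of sources per cycle satisfies $N+X\ge(9\pi/256)A/\ell^2$, and the constant is optimal. The explicit correction $X$ vanishes for uniform conduction on a convex surface. For foci in flat tissue we obtain sharp upper and lower bounds. For regular patterns of point sources, the directional correlation function determines $N$ exactly. In contrast, the decay distances and zero-crossings tabulated by Bayly et al. are all reproduced by periodic plane waves.

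*Conclusions:* The correlation length of the potential does not count sources. That of the propagation direction gives a guaranteed minimum count, and it can be measured without locating any source.

**Key words:** spatial correlation, correlation length, organization, wave sources, ventricular fibrillation.

## 1 Introduction

The fibrillating ventricle is shared among wavelets which arise at foci or reentrant circuits and end by collision or block. Fewer sources mean larger territories and greater order. Bayly and colleagues [1] quantified this order with the spatial correlation function of epicardial electrograms in pigs. They took $A/\lambda^2$ as the number of independent regions and concluded that VF is high-dimensional. They noted that they had no direct link between $\lambda$ and any other quantity, such as the distance between reentrant loops.

Later investigators counted phase singularities directly [2]. Maps of the whole human epicardium showed few reentrant sources [3]. Such counts require the sources to lie in the field of view.

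Correlation lengths have no such requirement and remain in use. They have been related to the wavelength of excitation [4,5], cited as evidence of high dimension [5], and used to explain episode durations [6]. Their meaning is unsettled. In simulations they need not track the dimension [7]. In one excitable medium, the correlation length and the length derived from the dimension were similar in size but had opposite trends [8].

Exact relations between correlation and defect density are known in two other settings. One is the Gaussian random field [9], which does not describe waves that annihilate on contact. The other is the short-distance theory of order parameters with topological defects [10].

In this paper we derive a relation between a correlation length and the number of sources from the geometry of colliding fronts. To our knowledge it is the first such inequality that is free of statistical assumptions and has the best constant. The study is theoretical and uses no new data.

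## 2 Methods

### 2.1 Spatial correlation function

The epicardium is a smooth closed surface of area $A$ and Gaussian curvature $K$. Fiber anisotropy may be absorbed into the metric [11].

For a potential $g(x,t)$, let $R(r)$ be the equal-time correlation at separation $r$, averaged over position, direction and time, with $R(0)=1$. As in [1], $\lambda$ is its fitted exponential decay length. The distances at which it first reaches $1/e$ and zero are $L_e$ and $L_0$.

Let $B(t)$ be the temporal autocorrelation at a single site, averaged over sites, with $B(0)=1$. For a plane wave of speed $c$, $R$ equals

$$R_0(r)=\frac1{2\pi}\int_0^{2\pi}B\!\left(\frac{r\cos\alpha}{c}\right)d\alpha. \tag{1}$$

This is Aki's relation from seismology [12].

### 2.2 Activation model

We use a kinematic description in the tradition of [13,14], without prescribing a law for the speed. A *record* is a finite collection of wavelets. Each has a territory $D$ and a smooth activation time $\tau$ on $D$, with $\nabla\tau\ne0$. Territories may overlap, since tissue is activated repeatedly.

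The speed is $c=1/|\nabla\tau|$, the direction is $n=c\nabla\tau$, and the front curvature is $\kappa=\operatorname{div}n$. The integral curves of $n$ are *rays*. We make three assumptions.

1. **Rays begin at sources.** Each territory is swept out once by rays with label $\varphi$ and arclength $0<s<d(\varphi)$. The area element is $J\,ds\,d\varphi$, with $J\to0$ and $J'=\partial_sJ\to1$ as $s\to0$. Thus $d\varphi$ is the angle between neighboring rays at emission, and $\kappa=J'/J$. Rays may leave a focus, a pivot at the end of a line of block, or the edge of a rotor core.

2. **Territories are piecewise smooth.** Each is bounded by finitely many smooth arcs, and $|\nabla n|$ is integrable. Apart from finitely many points, $\tau$ and $\nabla\tau\neq0$ extend continuously to the boundary. There $n\cdot\nu\ge0$, where $\nu$ is the outward normal.

3. **Each arc is a seam or a free edge.** At a *seam*, two territories, or two parts of one, meet with equal $\tau$ and equal $c$. All other arcs, such as lines of block, are *free edges*.

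At a seam the two directions have equal tangential components. Their outward normal components are therefore also equal, and we call the common value $\sin\beta$. A head-on collision has $\beta=\pi/2$, and a smooth continuation has $\beta=0$. On free edges we set $\beta=0$.

Integrals over territories are summed over the record, and each seam is counted once. Let $S=\int dA$ be the total activated area and $\Theta=\int d\varphi$ the total emitted angle. The record contains $S/A$ activation cycles, so the number of sources per cycle is

$$N=\frac{A\,\Theta}{2\pi S}. \tag{2}$$

A focus firing once per cycle contributes one. So does a rotor whose rays turn through $2\pi$ per cycle. A partial rotation contributes the corresponding fraction.

Variation of speed along a front can also make rays diverge. Let $\sigma$ be arclength along the front, and write $z_\pm=\max(\pm z,0)$. Define

$$q=\left(K+\frac{c_{\sigma\sigma}}{c}\right)_-,\qquad X=\frac{A}{2\pi S}\int q\,dA,\qquad \eta=\frac1S\int\frac{|c_\sigma|}{c}\,dA. \tag{3}$$

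Both $X$ and $\eta$ vanish if $K\ge0$ and the speed is uniform along each front. The speed may still change with time and from beat to beat.

### 2.3 Correlation of direction

Represent an electrode pair by a geodesic segment of length $r$ with unit tangent $e$. Choose its initial point and direction with the probability measure $d\mu=dA\,d\alpha/(2\pi S)$, where $\alpha$ is the angle from $n$ to $e$. Follow the activation along the segment, continuing across seams.

Let $U_r$ be the set of segments which meet no free edge, and let $P(r)=1-\mu(U_r)$. Put $u(s)=e\cdot n$ at distance $s$ along the segment, and $\Delta u=u(r)-u(0)$. Define

$$Q(r)=\int_{U_r}(\Delta u)^2d\mu,\qquad Q_-(r)=\int_{U_r}\big((\Delta u)_-\big)^2d\mu,\qquad \frac1\ell=\lim_{r\to0}\frac{Q(r)}r. \tag{4}$$

Without free edges, $1-Q(r)=2\int u(0)u(r)\,d\mu$ is the normalized correlation function of $u$. Hence $\ell$ is its initial decay length.

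We use two standard consequences of the invariance of $dA\,d\alpha$ under motion along geodesics [15]. For nonnegative functions $f$ and $h$ of position and direction,

$$\int_{U_r}\!\int_0^r f\,ds\,d\mu\le r\!\int f\,d\mu,\qquad \int_{U_r}\sum_{\text{crossings}}h\;d\mu\le\frac rS\int_{\rm seams}\overline{|e\cdot\nu|\,h}\;dl. \tag{5}$$

The bar denotes the average over $e$. Equality holds for functions supported farther than $r$ from the free edges. We will need

$$\overline{|\cos\alpha|^3}=\frac4{3\pi},\qquad \overline{|\cos\alpha|\sin^2\alpha}=\frac2{3\pi},\qquad \overline{\sin^4\alpha}=\frac38 .$$

Let $\gamma=-c_\sigma/c$ be the curvature of the rays. Along a segment,

$$u'=\kappa\sin^2\alpha+\gamma\sin\alpha\cos\alpha\ \ \text{within a territory},\qquad [u]=-2|e\cdot\nu|\sin\beta\ \ \text{across a seam}. \tag{6}$$

In particular, every jump $[u]$ is downward.

## 3 Results

We first show that $\ell$ measures collisions, and then that the amount of front available for collision is limited by the sources.

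**Lemma 1.** *The limit in (4) exists, and*

$$\frac1\ell=\frac{16}{3\pi S}\int_{\rm seams}\sin^2\beta\,dl. \tag{7}$$

*Proof.* Fix $\varepsilon>0$. Surround the ends of all arcs and the finitely many exceptional points by small discs. Choose them so that, in the discs of twice the radius, the seam length and $\int|\nabla n|\,dA$ are below $\varepsilon$. Since $(\Delta u)^2$ is at most twice the variation of $u$, (5) shows that segments meeting the discs contribute $O(\varepsilon r)$ for small $r$.

Outside the discs, $n$ is uniformly continuous on each territory, and distinct arcs of a territory are a positive distance apart. There are three remaining kinds of segment.

- Those crossing no seam have $\Delta u=o(1)$ uniformly, and $|\Delta u|\le\int|u'|\,ds$. They contribute $o(r)$.
- Those crossing a seam more than once meet it at an angle $O(r)$. They have measure $O(r^3)$.
- Those crossing once have $(\Delta u)^2=4(e\cdot\nu)^2\sin^2\beta+o(1)$.

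Apply the equality case of (5) to the last kind, use $4\,\overline{|e\cdot\nu|^3}=16/(3\pi)$, and let $\varepsilon\to0$. ∎

**Lemma 2.** *Let $k=S^{-1}\int\kappa_+\,dA$. Then*

$$\frac1S\int\kappa_-\,dA+\frac2S\int_{\rm seams}\sin\beta\,dl\;\le\;k\;\le\;2\sqrt{\frac{\pi(N+X)}A}. \tag{8}$$

*Proof.* By the divergence theorem, $\int\kappa\,dA=\oint n\cdot\nu\,dl$. Each side of a seam contributes $\sin\beta$, and free edges contribute a nonnegative amount. This gives the first inequality.

In the orthogonal coordinates $(\tau,\varphi)$ the metric is $c^2d\tau^2+J^2d\varphi^2$. Gauss's formula gives $K=-J''/J-c_{\sigma\sigma}/c$, so $J''\le qJ$.

Fix a ray, and let $I_i=(a_i,b_i)$ be the maximal intervals on which $J'>0$. At $a_i$ we have $J'=0$, except that $J'=1$ if $a_i=0$. Therefore, on $I_i$,

$$J'\le m_i:=\mathbf 1_{\{a_i=0\}}+\int_{I_i}qJ\,ds .$$

It follows that

$$\big(J(b_i)-J(a_i)\big)^2\le J(b_i)^2-J(a_i)^2=2\int_{I_i}JJ'\,ds\le2m_i\int_{I_i}J\,ds .$$

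Taking square roots and summing with the Cauchy–Schwarz inequality gives

$$\int (J')_+\,ds\le\left[2\left(1+\int qJ\,ds\right)\int J\,ds\right]^{1/2}.$$

Now $(J')_+=\kappa_+J$. Integrating over $\varphi$ and using Cauchy–Schwarz again gives $Sk\le[2(\Theta+\int q\,dA)S]^{1/2}$. By (2) and (3), this is the second inequality. ∎

**Theorem 1 (minimum number of sources).** *Every record satisfies*

$$N+X\;\ge\;\frac{9\pi}{256}\,\frac A{\ell^2}. \tag{9}$$

*The constant cannot be increased, even for constant speed on convex surfaces. Moreover, at every finite separation $r$,*

$$N+X\;\ge\;\frac{9\pi}{256}\,A\left(\frac{Q_-(r)}r-\frac{4\eta}{3\pi}\right)_+^2. \tag{10}$$

*Proof.* Since $\sin^2\beta\le\sin\beta$, (7) and (8) give $1/\ell\le8k/(3\pi)$. The upper bound on $k$ then gives (9).

For sharpness, take the spheroid with semiaxes $1,1,\epsilon$, and let its two poles fire together. Then $N=2$, $X=0$ and $S=A$. The fronts meet head-on at the equator, so (7) gives $1/\ell=32/(3A)$. The right side of (9) equals $4\pi/A$, which tends to 2 as $\epsilon\to0$.

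For (10), put $\Phi(u)=2u|u|$. If $a\ge b$, then

$$\Phi(a)-\Phi(b)=\int_b^a4|u|\,du\ge(a-b)^2 .$$

Hence $((\Delta u)_-)^2$ is at most the total decrease of $\Phi(u)$ along the segment.

Within a territory, (6) gives

$$\overline{\big(\Phi(u)'\big)_-}\le\frac8{3\pi}\kappa_-+\frac4{3\pi}|\gamma| .$$

At a seam, let $\nu$ point from side 1 to side 2. All jumps are downward, and $\overline{e\,\Phi(e\cdot n)}=\frac{8}{3\pi}n$. The average drop, weighted as in (5), is therefore

$$\overline{(e\cdot\nu)\big[\Phi(e\cdot n_1)-\Phi(e\cdot n_2)\big]}=\frac8{3\pi}\,2\sin\beta .$$

Adding these contributions by (5), and using the first inequality of (8), we find

$$\frac{Q_-(r)}{r}\le\frac{8k}{3\pi}+\frac{4\eta}{3\pi}.$$

The upper bound on $k$ gives (10). ∎

In uniform tissue, the gap in (9) can be identified exactly.

**Theorem 2 (uniform tissue).** *Suppose that $K=0$ and $c$ is constant.*

*(a) With $\langle\cdot\rangle$ the average over emitted rays, and $\beta$ evaluated at the end of each ray,*

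$$\frac{9\pi}{256}\,\frac A{\ell^2}=N\,\frac{\langle d\sin\beta\rangle^2}{\langle d^2\rangle}. \tag{11}$$

*(b) Let $N$ foci $p_i$ on a flat torus fire at times $t_i$, and let each site be activated by the first arrival. Suppose that*

$$\delta=\tfrac12\min\big(|p_i-p_j|-c|t_i-t_j|\big)>0,$$

*where the minimum is over distinct foci of the periodically extended pattern. Then*

$$\frac{9\sqrt3}{128}\,\frac A{\ell^2}\;\le\;N\;\le\;\frac3{16}\,\frac A{\delta\,\ell}. \tag{12}$$

*Both bounds are attained by simultaneous foci with regular hexagonal territories.*

*Proof.* (a) Here $J=s$, so $S=\Theta\langle d^2\rangle/2$ and $N=A/(\pi\langle d^2\rangle)$. On either side of a seam, $\sin\beta\,dl=d(\varphi)\,|d\varphi|$. Thus (7) becomes

$$\frac1\ell=\frac{8\,\Theta}{3\pi S}\langle d\sin\beta\rangle=\frac{16}{3\pi}\frac{\langle d\sin\beta\rangle}{\langle d^2\rangle}, \tag{13}$$

and (11) follows.

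(b) We follow Fejes Tóth's strategy of combining Euler's formula with concavity [16]. Unequal firing times make the edges hyperbolic, as they nearly are between spiral domains [17], so we need an estimate for curved edges.

The territories are star-shaped discs, and at least three edges meet at each vertex. Euler's formula on the torus therefore allows at most $3N$ edges.

Consider one edge, and place its two foci at $(\pm h,0)$. The edge is an arc of $(a\cosh v,\,b\sinh v)$, where $2a=c|t_i-t_j|$ and $a^2+b^2=h^2$. The distances to the foci are $d_{1,2}=h\cosh v\pm a$. Direct calculation gives

$$d_1d_2=b^2+h^2\sinh^2v,\qquad dl=\sqrt{d_1d_2}\,dv,\qquad \sin\beta=\frac b{\sqrt{d_1d_2}},\qquad d\varphi_i=\frac{b\,dv}{d_i}.$$

Define $\psi$ by $\tan\psi=(h/b)\sinh v$. Then

$$d\varphi_1+d\varphi_2=2\,d\psi,\qquad \tfrac12\big(d_1^2\,d\varphi_1+d_2^2\,d\varphi_2\big)=b^2\sec^2\psi\,d\psi,$$

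$$\sin^2\beta\,dl=b\,\frac{2\sqrt{d_1d_2}}{d_1+d_2}\,d\psi\le b\,d\psi .$$

Let $\psi$ range over an interval of length $\theta_e<\pi$ on this edge. The rays ending on the edge sweep out an area $A_e\ge2b^2\tan(\theta_e/2)$, since the integral of $\sec^2\psi$ is least on a centered interval. Also $I_e:=\int\sin^2\beta\,dl\le b\,\theta_e$. Eliminating $b$ gives

$$I_e^2\le\tfrac12A_eH(\theta_e),\qquad H(\theta)=\theta^2\cot\frac\theta2=2\theta-4\sum_{m\ge1}\frac{\zeta(2m)\,\theta^{2m+1}}{(2\pi)^{2m}} .$$

The series shows that $H$ is concave on $[0,\pi]$, with $H(0)=0$. We have $\sum A_e=A$ and $\sum\theta_e=\pi N$. Pad the list of angles with zeros until it has $3N$ entries. The Cauchy–Schwarz and Jensen inequalities then give

$$\Big(\sum I_e\Big)^2\le\tfrac12A\cdot3N\,H(\pi/3)=\frac{\pi^2AN}{2\sqrt3}.$$

Substitution in (7), with $S=A$, proves the lower bound.

For the upper bound, note that on every edge

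$$d_i\sin\beta\ge b\sqrt{\frac{h-a}{h+a}}=h-a\ge\delta .$$

With $\Theta=2\pi N$, (13) gives $1/\ell\ge16N\delta/(3A)$.

For regular hexagons of inradius $\delta$, we have $d\sin\beta=\delta$ on every ray and $A=2\sqrt3\,\delta^2N$. Both bounds are then equalities. ∎

Equation (11) also shows the effect of disorder. Take simultaneous foci at Poisson points of density $\rho$ in the plane. A ray survives to length $s$ if the disc of radius $s$ about its tip contains no other focus, which has probability $e^{-\pi\rho s^2}$. Hence $\langle d\rangle=1/(2\sqrt\rho)$ and $\langle d^2\rangle=1/(\pi\rho)$.

The rim of this disc advances at the rate $2\sin^2\beta$ at the position of a competitor with collision angle $\beta$. So $\beta$ is independent of $d$, its density is proportional to $\sin^2\beta$, and $\langle\sin\beta\rangle=8/(3\pi)$. These averages give

$$N=(9\pi/64)^2A/\ell^2\approx0.195\,A/\ell^2 .$$

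The coefficient is 0.122 for hexagons and 0.110 in the universal bound.

The next term of $Q$ does not depend on the arrangement at all. Call a record *regular* if three conditions hold: its sources are points (foci or pivots), its arcs meet at nonzero angles, and its ray coordinates extend smoothly to the boundary with $J>0$ for $s>0$.

**Theorem 3 (exact count).** *For a regular record, with any speed and on any surface,*

$$Q(r)=\frac r\ell+\frac{3\pi}4\,\frac NA\,r^2\log\frac{\sqrt A}r+O(r^2)\qquad(r\to0). \tag{14}$$

*Proof.* Let $s$ denote distance along the ray from its source. Regularity gives

$$\kappa=1/s+O(1),\qquad \gamma=O(1),\qquad |\nabla n|=O(1/s),\qquad |\nabla^2n|=O(1/s^2).$$

On a seam, use the smaller of the two values of $s$. Then $\sin\beta=O(s)$, since near a source both $n$ and any arc ending there are radial to within $O(s)$.

Discard the segments starting within $Cr$ of a source or the end of an arc. They have measure $O(r^2)$. For large $C$, each remaining segment meets at most one arc. Repeated crossings have measure $O(r^3)$, as in Lemma 1.

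For a single seam crossing, $(\Delta u)^2=[u]^2+O(r\sin\beta/s+r^2/s^2)$. Integrating with weight $r\,dl$, over the region where $s$ exceeds a constant times $r$, gives $r/\ell+O(r^2)$.

For a segment meeting no arc, (6) gives

$$(\Delta u)^2=\frac{r^2\sin^4\alpha}{s^2}+O\!\left(\frac{r^2}s+\frac{r^3}{s^3}\right).$$

Extending the integral of this expression over the strips of width $r$ along the arcs changes it by $O(r^3\int s^{-2}dl)=O(r^2)$. Since $J=s+O(s^2)$, the integral equals

$$\frac38\,\frac\Theta S\,r^2\log\frac{\sqrt A}{r}+O(r^2).$$

Finally, $\Theta/S=2\pi N/A$. ∎

We now return to the correlation of the potential. Suppose each activation produces the same nonzero waveform $w$, of compact support and total variation $V$. Then $g(x,t)=\sum w(t-\tau(x))$, summed over the activations of $x$. Put $E=\iint g^2\,dt\,dA$.

**Theorem 4 (correlation of the potential).** *Let $c$ be constant.*

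*(a) For any timing of the sources and every $r$,*

$$|R(r)-R_0(r)|\le\frac{S\|g\|_\infty}{E}\left[\frac{Vr^2}c\sqrt{\frac{\pi(N+X)}A}+2\|w\|_1P(r)\right]. \tag{15}$$

*(b) Suppose also that $w$ is smooth, that there are no free edges, and that successive pulses at each site are separated by at least a fixed gap. With $\omega^2=\int w'^2/\int w^2$,*

$$R(r)=R_0(r)+\frac{\omega^2r^3}{12\,c^2\ell}+o(r^3). \tag{16}$$

*Proof.* (a) Put $F_y(z)=\int g(y,t)\,w(t-z)\,dt$. This function is bounded by $\|g\|_\infty\|w\|_1$ and has Lipschitz constant at most $\|g\|_\infty V$. For a segment from $x$ to $y$,

$$R(r)=\frac SE\int F_y\big(\tau(x)\big)\,d\mu(x,e),\qquad R_0(r)=\frac SE\int F_y\Big(\tau(y)-\frac rc\,e\cdot n(y)\Big)\,d\mu(y,e).$$

Motion along the segment matches $U_r$ in the first integral with a set of equal measure in the second. The two remainders have measure $P(r)$ each, and give the last term of (15).

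On $U_r$ we have $\tau(y)-\tau(x)=c^{-1}\int_0^ru\,ds$. The arguments of $F_y$ thus differ by at most $c^{-1}\int_0^r|u(r)-u(s)|\,ds$. By (5), (6) and (8),

$$\int_{U_r}|u(r)-u(s)|\,d\mu\le\frac{r-s}{2S}\left[\int|\kappa|\,dA+2\int_{\rm seams}\sin\beta\,dl\right]\le(r-s)\,k .$$

Integration over $s$ and the bound on $k$ give (15).

(b) Let $W$ be the normalized autocorrelation of $w$, and let $u_*$ be the mean of $u$ along the segment. For small $r$, different pulses do not overlap. By the invariance of $\mu$,

$$R-R_0=\int\left[W(ru_*/c)-\frac1r\int_0^rW\big(ru(s)/c\big)\,ds\right]d\mu .$$

Expand $W$ about $ru_*/c$. The linear term vanishes, and $W''=-\omega^2+o(1)$. The bracket therefore equals $(\omega^2+o(1))\,r^2/(2c^2)$ times the variance of $u$ along the segment. The mean of this variance is

$$\frac1{r^2}\int_0^r(r-s)\,Q(s)\,ds=\frac r{6\ell}+o(r),$$

which proves (16). ∎

Finally, we ask whether the lengths reported in [1] require more than one wave. Take a periodic plane train of rectangular pulses, with its mean removed. Let the pulse width be $a$, the wavelength $\Lambda$, and $f=a/\Lambda<1/2$.

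For $|x|\le\Lambda-a$, the correlation along the direction of travel is $[(1-|x|/a)_+-f]/(1-f)$. Averaging over directions gives, for $r\le\Lambda-a$,

$$R(r)=\frac{G(r/a)-f}{1-f},\qquad G(z)=\begin{cases}1-2z/\pi,&z\le1,\\[2pt] \frac2\pi\left(\arcsin\frac1z-z+\sqrt{z^2-1}\right),&z\ge1.\end{cases}$$

It follows that

$$L_e=\tfrac\pi2(1-e^{-1})(1-f)\,a,\qquad G(L_0/a)=f. \tag{17}$$

Table 1 shows that such waves reproduce every value of $L_e$ and $L_0$ tabulated in [1], to the published precision.

| Time | Measured $L_e$, $L_0$ | $a$ | $\Lambda$ | $L_e$, $L_0$ from (17) | Speed (m/s) |
|---|---|---|---|---|---|
| 1 s | 10.2, >15.0 | 17.1 | 43.0 | 10.2, 16.2 | 0.43 |
| 2 s | 6.0, 10.8 | 8.1 | 32.1 | 6.0, 10.8 | 0.32 |
| 3 s | 4.6, 9.5 | 5.8 | 28.8 | 4.6, 9.5 | 0.29 |
| 60 s | 7.9, 12.7 | 11.9 | 36.0 | 7.9, 12.7 | 0.36 |

**Table 1.** Lengths (mm) from Table 1 of [1], and plane wave trains which reproduce them. Speeds assume the frequency of 10 Hz quoted in [1]. The fit in the first row is not unique. We do not compare $\lambda$ itself, which depends on the fitting procedure but lies within 12% of $L_e$ in each measured row.

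## 4 Discussion

### 4.1 Interpretation of results

Bayly et al. proposed that area divided by a squared correlation length counts the independent regions of activity. Theorem 1 makes this rigorous, as a lower bound, when the regions are the territories of sources and the quantity correlated is direction. Collisions destroy front length, and the loss must be replaced by the spreading of rays. A limited number of sources can supply only a limited amount of spreading.

The potential behaves differently. When sources and block are sparse, Theorem 4 shows that $R$ is set by the conduction speed and the single-site autocorrelation, whether the rhythm is periodic or chaotic. This supplies an error bound for the association between correlation length and wavelength [4,5]. Under the conditions of (16), the length $\ell$ appears in $R$ only as a cubic correction, which an exponential fit does not isolate.

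The estimate of 75–500 is therefore not a bound on the number of sources in either direction. The waves of Table 1 have the measured lengths, at plausible speeds, with no source in the observed tissue. Conversely, place $N$ simultaneous, equally spaced foci on a closed straight line of a flat torus. As $N\to\infty$, the activation times converge uniformly to those of two plane fronts, and $R$ converges with them. Table 1 does not imply that VF is a plane wave. It shows that these lengths alone cannot establish high dimension.

Several ingredients have precedents. Damle et al. compared activation directions at neighboring sites [18]. Lemma 1 is a form of Porod's law, which relates the initial slope of a correlation function to interfaces. The logarithm in Theorem 3 is the counterpart of the point-defect term of Bray and Humayun [10]. The principal new steps are the link between collisions and sources in Lemma 2, and the sharp bounds in Theorems 1 and 2.

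### 4.2 Limitations

We give no new count for the pig heart, because directions were not reported in [1]. The published $\lambda$ must not be substituted for $\ell$. We also do not know whether the error in (15) is small in those hearts.

The number of sources is not the dimension of an attractor. Foci firing periodically can give a large $N$ on a single periodic orbit. Strain and Greenside found three to seven dimensions per spiral in one model [8], but no such conversion is proved here.

The model is two-dimensional. Intramural waves can produce unequal apparent speeds at a surface collision, contrary to assumption 3. Fronts created along a whole line, or lengthened by sideways growth at their tips, are excluded by assumption 1. Where the speed varies strongly along fronts, $X$ must be estimated separately and may dominate (9).

Real fronts have finite width, so the limits in (4) and (14) require separations between that width and the size of a territory. The logarithmic term will be difficult to measure. Inequality (10) involves no limit and is the form suited to electrode arrays.

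### 4.3 Implications

Directions of propagation can already be estimated from mapping data [19]. The quantity $Q_-(r)$ is an average over nearby pairs, so it can be sampled by small arrays at representative positions. No array need contain a source. If $u$ has root-mean-square error $\varepsilon$ at each end of a pair, the triangle inequality shows that $\sqrt{Q_-}$ changes by at most $2\varepsilon$.

For illustration, take $A=7500$ mm² as in [1], and $X=0$. A directional correlation length of 10 mm would then guarantee more than eight sources per cycle. To guarantee 75 would require $\ell$ of about 3.3 mm or less. Applied to existing recordings, the bound gives a direct test of whether a few rotors are enough to account for an episode of fibrillation.
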